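# The free boundary in multi-marginal optimal partial transport can be nowhere $C^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caffarelli and McCann proved that the free boundary in optimal partial transport between two separated, strictly convex domains is locally $C^{1,\alpha}$, provided the densities are bounded away from zero and infinity. For three or more marginals, Kitagawa and Pass obtained semiconcavity and left higher regularity open. We answer this question negatively for every number $N\ge3$ of marginals. Under the same hypotheses, the free boundary can have a dense set of corners, and a corner can occur even when the densities are smooth up to the boundary. The method also gives densities, bounded away from zero and infinity on a disc, whose Gangbo–Święch optimal maps are continuous on no open set. Thus neither Caffarelli's regularity theorem nor the partial regularity theorem of Figalli and Kim extends beyond two marginals.

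## 1. Introduction

All measures in this paper are finite, positive and Borel, and $\mathcal M(\mu)$ denotes the total mass of $\mu$. A *corner* of a graph is a point at which the two one-sided derivatives exist and differ. Constants depend only on the number of marginals unless we say otherwise.

Let $\mu_j=g_j\,dx$, $1\le j\le N$, be compactly supported measures on $\mathbb R^n$, and let $0<m\le\min_j\mathcal M(\mu_j)$. Write $\bar x=\frac1N\sum_jx_j$ and
$$c(x_1,\dots,x_N)=\sum_{j\ne k}|x_j-x_k|^2=2N\Big(\sum_j|x_j|^2-N|\bar x|^2\Big).$$
The *multi-marginal optimal partial transport problem* is
$$\min\Big\{\int c\,d\sigma\ :\ \mathcal M(\sigma)=m,\quad(\pi_j)_\#\sigma\le\mu_j\text{ for all }j\Big\}.\tag{MM$_m$}$$

When every $\mu_j$ has mass $m$, this is the problem of Gangbo and Święch [GS]. They showed that its solution is unique and lies on a graph $\{(x,T_2(x),\dots,T_N(x))\}$. Agueh and Carlier [AC] identified the law of $\bar x$ under this solution with the Wasserstein barycenter of the $\mu_j$.

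The partial problem was introduced by Kitagawa and Pass. They proved that its solution is unique whenever $m\ge\int\min_jg_j$, and that the law of $\bar x$ is then the unique *partial barycenter* [KP, Proposition 1.1 and Corollary 1.3].

In our examples $\mu_j$ lives on a domain $\Omega_j$, and the first marginal of the solution is the restriction of $\mu_1$ to an open set $U_1$. We call $U_1$ the *active region* and $\Omega_1\cap\partial U_1$ the *free boundary*.

For $N=2$ there is a regularity theory which asks only that the densities be bounded away from zero and infinity. In the full transport problem, the optimal map between convex domains is locally Hölder continuous, by Caffarelli [C]. Between arbitrary bounded open sets it is continuous outside a relatively closed null set, by Figalli and Kim [FK]. In the partial problem between separated, strictly convex domains, the free boundary is locally $C^{1,\alpha}$, by Caffarelli and McCann [CM]. Overlapping domains were treated by Figalli [F] and Indrei [I]. Chen, Liu and Wang [CLW] obtained $C^{2,\alpha}$ regularity for more regular data.

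Much less is known for $N\ge3$. Kitagawa and Pass observed that the free boundary is semiconcave if each $\Omega_j$ is separated by a hyperplane from the Minkowski average $\frac1N\sum_k\Omega_k$ [KP, Remark 4.6]. They also identified the obstacle to going further: one controls neither the shape of the support of the barycenter nor its density from below. The support need not be convex [SW], and the optimality conditions form an obstacle problem for a system of Monge–Ampère equations [AC]. Higher regularity is available after entropic penalization [CEK].

Our main theorem shows that the Caffarelli–McCann theorem is false for $N\ge3$, and that it can fail on every piece of the free boundary.

**Theorem 1.1 (Dense corners).** *For every $N\ge3$ there are bounded, strictly convex domains $\Omega_1,\dots,\Omega_N\subset\mathbb R^2$, densities $g_j$ on $\Omega_j$, and a mass $m$, such that:*

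1. *the closures of the $\Omega_j$ are pairwise disjoint, and each is separated by a line from their Minkowski average;*
2. *$g_1\equiv1$, and each $g_j$ is smooth in $\Omega_j$ and bounded away from zero and infinity;*
3. *the partial barycenter has convex support, in whose interior its density is smooth and positive;*
4. *the free boundary in $\Omega_1$ is a nonempty Lipschitz graph with a corner in every subarc.*

By (3), convexity of the support of the barycenter does not restore regularity. Neither does smoothness of the densities.

**Theorem 1.2 (A corner with smooth densities).** *For every $N\ge3$ there are data on bounded, strictly convex planar domains which satisfy (1)–(3) and whose free boundary has a corner. Here $g_j\in C^\infty(\overline\Omega_j)$, and each $\partial\Omega_j$ consists of two smooth arcs of positive curvature.*

The construction can also be carried out at interior points. It then rules out partial regularity for the full multi-marginal problem in the class of densities considered in [C] and [FK].

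**Theorem 1.3 (Dense discontinuities).** *Let $N\ge3$ and let $\Omega\subset\mathbb R^2$ be a nonempty bounded open set. There are densities $g_1\equiv1,g_2,\dots,g_N$ on $\Omega$, of equal mass and bounded between positive constants depending only on $N$, with the following property. There is a dense subset of $\Omega$ at each point of which every a.e. representative of every Gangbo–Święch map $T_2,\dots,T_N$ is discontinuous.*

The optimality conditions reduce to one equation when $N=2$, but form a system when $N\ge3$. The situation is therefore reminiscent of De Giorgi's counterexample for elliptic systems [DG]. We use the familiar device of changing a Hessian by small increments at smaller and smaller scales; compare [W] and the convex integration method of [MS]. The new ingredient is a local modification which makes one potential affine on a segment while keeping all the Monge–Ampère determinants comparable.

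In Theorems 1.1 and 1.2 we have $m=\mathcal M(\mu_j)$ for $j\ge2$, so only $\Omega_1$ contains a free boundary. The density bounds in Theorems 1.1 and 1.3 are not close to one. We do not know whether smooth data can produce dense corners.

### 1.1. Interpretation of the corners

In the economic picture of [KP], the $\mu_j$ describe mines of different resources and the barycenter describes the optimal distribution of factories. The free boundary separates the mines in use from the idle ones. Its normal at a mine points toward the factory which that mine supplies. At each of our corners, the mines arbitrarily close to one point supply factories along a whole segment. The density of factories vanishes on that segment, although no density of mines vanishes anywhere.

### 1.2. Organization of the paper

Section 2 reduces the construction of examples to a problem about three convex functions. Section 3 proves Theorem 1.1, and Section 4 proves Theorems 1.2 and 1.3. Higher dimensions are treated in Section 5. Appendix A collects the notation, and Appendix B contains the construction of a linear model.

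## 2. Connection between the free boundary and triples of convex functions

We write $y=(s,z)$ and set
$$\mathbb H=\{z\ge0\},\qquad Y=\{0\le z\le(1-s^2)/2\}.$$
A *triple* consists of three functions $\psi=(\psi_1,\psi_2,\psi_3)$ with
$$\psi_1+\psi_2+\psi_3=\tfrac N2|y|^2.$$
A *variation* consists of three functions with sum zero.

Put $\tau=1/\sqrt2$ and $\theta^*=(0,\tau,-\tau)$. For $w\in\mathbb R$ and $\theta\in\mathbb R^3$ near $\theta^*$, define $a_j=a_j(w,\theta)$ by
$$a_1=w,\qquad\sum_ja_j=N,\qquad\sum_j\theta_ja_j=0,$$
and let $G_j(w,\theta)=a_j\,(1,\theta_j)\in\mathbb R^2$. For $0\le t\le\frac12$ define the matrices
$$M_j(t,\theta)=a_j(t,\theta)\begin{pmatrix}1&\theta_j\\ \theta_j&\theta_j^2\end{pmatrix}+\begin{pmatrix}0&0\\0&d_j\end{pmatrix}.$$
Here $d_2=d_3=t$, and $d_1$ is determined by $\sum_jM_j=N\,\mathrm{Id}$.

At $\theta=\theta^*$ we have $a_2=a_3=(N-w)/2$ and $d_1=(N-3t)/2$. Hence, if $\varepsilon_0$ is small, $|\theta-\theta^*|\le\varepsilon_0$ and $0\le w\le N/2$, then
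$$\tfrac N5\le a_2,a_3\le\tfrac{3N}5,\qquad\tfrac t2\le\det M_j\le Nt,\qquad\operatorname{tr}M_j\ge\tfrac65.\tag{2.1}$$

Let $L$ be a large number. For a triple on $\mathbb H$, write $h(s)=\psi_1(s,0)$ and consider the following conditions.

**(B1)** We have $0\le h''\le N/2$. There is a continuous $\theta:\mathbb R\to\mathbb R^3$ with $\sup|\theta-\theta^*|\le\varepsilon_0$ such that
$$\partial_s\nabla\psi_j(s,0)=G_j(h''(s),\theta(s))\quad\text{for a.e. }s.$$

**(B2)** On $[-1,1]$, the functions $\theta_2,\theta_3$ are strictly increasing, and
$$\partial_z\psi_1(s,0)=k:=L-\sqrt{L^2+2sh'-2h-(h')^2},\qquad\theta_1=\frac{h'-s}{L-k}.$$

**(B3)** The curves $s\mapsto\nabla\psi_j(s,(1-s^2)/2)$ are within $\varepsilon_0$, in $C^2([-1,1])$, of the corresponding curves for the quadratic forms $\frac12M_j(\frac12,\theta^*)y\cdot y$.

Differentiating the formula for $k$ gives $k'=\theta_1h''$, in agreement with (B1).

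**Proposition 2.1.** *Let $\varepsilon_0$ be small and $L$ large. Let $\psi$ be a triple of convex $C^{1,1}$ functions on $\mathbb H$ which satisfy (B1)–(B3) and are smooth, with positive definite Hessians, in the interior of $Y$. Let $p_1=(0,-L),p_2,\dots,p_N$ be the vertices of a regular $N$-gon centered at the origin. Put*
$$\Psi_j=\psi_j+p_j\cdot y\quad(j=1,2),\qquad\Psi_j=\frac{\psi_3}{N-2}+p_j\cdot y\quad(j\ge3),$$
$$U_j=\nabla\Psi_j(\operatorname{int}Y),\qquad\nu=\mathbf 1_Y\det D^2\psi_1\,dy,\qquad m=\mathcal M(\nu).$$
*Then $\Omega_j:=U_j$ is a strictly convex domain for $j\ge2$, and there is a strictly convex domain $\Omega_1\supset U_1$ with the following properties.*

1. *The domains satisfy Theorem 1.1(1).*
2. *Let $\mu_1$ be Lebesgue measure on $\Omega_1$, and let $\mu_j=(\nabla\Psi_j)_\#\nu$ for $j\ge2$. Then the solution of (MM$_m$) is $(\nabla\Psi_1,\dots,\nabla\Psi_N)_\#\nu$. Its active region is $U_1$ and its partial barycenter is $\nu$.*
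3. *The free boundary is the Lipschitz graph $\Gamma=\nabla\Psi_1([-1,1]\times\{0\})$ with its endpoints removed. Each of its points which is the image of a nontrivial interval is a corner.*

*Proof.* **Step 1: the domains.** The matrix $M_j(\frac12,\theta^*)$ has positive determinant and $|\theta_j^*|<1$. It therefore maps the upper boundary of $Y$ to the graph of a uniformly concave function. By (B3), so does $\nabla\psi_j$.

For $j=2,3$, the image of the lower boundary has velocity $a_j(1,\theta_j)$. By (2.1) and (B2), it is the graph of a strictly convex function. For $j=1$ it is the graph of an $\varepsilon_0$-Lipschitz function, traced monotonically.

In each case the two graphs form a Jordan curve. The map $\nabla\psi_j$ is a diffeomorphism from $\operatorname{int}Y$ onto a bounded open set whose boundary lies in this curve. That set must be the inside of the curve.

Let $\Omega_1$ be bounded by the upper boundary of $U_1$ and the reflection of that arc through the midpoint of its chord. For small $\varepsilon_0$ the reflected arc lies strictly below $\Gamma$, except at the endpoints.

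Each $\Omega_j$ lies within a distance $C$ of $p_j$, with $C$ independent of $L$. Since $\sum p_j=0$, the Minkowski average lies within a distance $C$ of the origin. This proves (1).

**Step 2: a dual inequality.** For $x\in\overline U_j$ put
$$\varphi_j(x)=\max_{y\in\mathbb H}\,[x\cdot y-\Psi_j(y)].$$
We claim that
$$\sum_{j=1}^N\varphi_j(x_j)\ge\tfrac N2|\bar x|^2\qquad\text{for all }x_j\in\overline U_j.\tag{2.2}$$
Equality holds when $x_j=\nabla\Psi_j(y)$ for a common $y\in Y$, since then $\bar x=y$.

Let $\ell_j(y)=x_j\cdot y-\varphi_j(x_j)$. It suffices to show that $\sum_j\ell_j\le\frac N2|y|^2$ on $\mathbb R^2$, and then evaluate at $\bar x$. On $\mathbb H$ this follows from $\ell_j\le\Psi_j$.

To treat $z<0$, fix $j\le3$ and let $\ell$ be the tangent plane of $\psi_j$ at a point of $Y$. Set
$$\xi=\nabla\ell-\nabla\psi_j(s,0),\qquad\bar a_j=\sup a_j,\qquad\bar\theta_j=\sup|\theta_j|.$$
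The function $(\psi_j-\ell)(\cdot,0)$ is nonnegative on $\mathbb R$, and its second derivative is at most $\bar a_j$. Hence $(\psi_j-\ell)(s,0)\ge\xi_1^2/(2\bar a_j)$.

By Step 1, $\nabla\ell$ lies above the curve $\nabla\psi_j(\cdot,0)$, whose slopes are bounded by $\bar\theta_j$. Hence $\xi_2\ge-\bar\theta_j|\xi_1|$. For $z<0$ we obtain
$$\ell(s,z)-\psi_j(s,0)-z\,\partial_z\psi_j(s,0)\le-\frac{\xi_1^2}{2\bar a_j}+|z|\bar\theta_j|\xi_1|\le\tfrac12\bar a_j\bar\theta_j^2z^2.$$
This estimate is unaffected by adding a linear function to $\psi_j$, and it may be divided by $N-2$. Summing over the $N$ marginals gives
$$\sum_{j=1}^N\ell_j(s,z)\le\tfrac N2s^2+\tfrac12z^2\sum_{j=1}^3\bar a_j\bar\theta_j^2.$$
By (2.1), the last sum is at most $\frac35N+O(\varepsilon_0)<N$. This proves (2.2).

**Step 3: optimality.** Put $u_j=\varphi_j-\frac12|x|^2$. Then (2.2) reads
$$\frac c{4N}+\sum_ju_j(x_j)\ge0.\tag{2.3}$$
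At the point $(h',k-L)$ of $\Gamma$, condition (B2) gives
$$u_1=sh'-h-\tfrac12(h')^2-\tfrac12(L-k)^2=-\tfrac12L^2.$$
At $x=\nabla\Psi_1(y)\in U_1$ we have $\nabla u_1=y-x$, whose second component is positive. Thus $u_1>-\frac12L^2$ in $U_1$.

Extend $u_1$ by the value $-\frac12L^2$ to the rest of $\Omega_1$. Raising a point $x_1\in\Omega_1\setminus U_1$ vertically to $\Gamma$ does not increase $c$, because $\nabla_{x_1}c=4N(x_1-\bar x)$ has negative second component. So (2.3) holds on $\prod_j\Omega_j$.

Let $\sigma'$ be a competitor, with first marginal $\mu'\le\mu_1$. Its other marginals equal $\mu_j$, since these have mass $m$. Also $|U_1|=m$. Therefore
$$\frac1{4N}\int c\,d\sigma'\ge-\int u_1\,d\mu'-\sum_{j\ge2}\int u_j\,d\mu_j\ge-\int_{U_1}u_1\,dx-\sum_{j\ge2}\int u_j\,d\mu_j.$$
The proposed plan has first marginal $\mathbf 1_{U_1}dx$ and gives equality. Uniqueness and the identification of the barycenter follow from the results of [KP] quoted in the introduction.

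**Step 4: corners.** Suppose that the preimage of an interior point of $\Gamma$ is $[s_-,s_+]$, with $s_-<s_+$. By (B1) and the continuity of $\theta_1$, the one-sided slopes there are $\theta_1(s_-)$ and $\theta_1(s_+)$. Both $h'$ and $k$ are constant on this interval, so (B2) shows that the slopes differ. $\square$

For $j\ge2$, the densities produced by the proposition are given by
$$g_j\circ\nabla\Psi_j=\frac{\det D^2\psi_1}{\det D^2\Psi_j}.\tag{2.4}$$

## 3. Construction of a dense set of corners

### 3.1. Outline of the proof

By Proposition 2.1 and (2.4), we must make $h''$ vanish on a dense union of intervals while keeping the three determinants comparable. We call such intervals *gaps*.

(I) The matrices $M_j(0,\theta^*)$ have rank one, with three different kernels. Near this state, $\det D^2\psi_j$ is essentially the second derivative of $\psi_j$ along its own kernel. The problem becomes linear, and we solve it explicitly for one gap (Lemma 3.1).

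(II) A correction of two normal derivatives turns the linear solution into a nonlinear one, with a uniform bound on the ratios of the determinants (Lemma 3.2).

(III) Near any nondegenerate boundary point, the Hessians can be moved to within $O(\eta)$ of the rank-one state, for any $\eta>0$. This does not worsen the bound on the ratios (Lemmas 3.3 and 3.4).

(IV) We then insert a small copy of the model. It increases the boundary slope $\theta_2$ by $O(\eta)$. For small $\eta$, this increase can be undone further along the boundary without losing strict convexity (Proposition 3.5). Iteration finishes the proof.

The role of the third marginal can be seen as follows. On a gap all three determinants vanish, which forces $q:=\partial_{zz}\psi_1=N(1+\theta_2\theta_3)$. Above the gap,
$$\det D^2\psi_1=\big(\tfrac12qq''-(q')^2\big)z^2+O(z^3).$$
The leading coefficient can be positive while $\theta_2$ and $\theta_3$ both increase. With two marginals, the same computation forces $q$ to be constant.

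### 3.2. Preliminary lemmas on a single gap

Let $e_1=(1,0)$, $e_2=(-\tau,1)$ and $e_3=(\tau,1)$. The cofactor matrix of $M_j(0,\theta^*)$ is $\frac N2e_j\otimes e_j$. Hence, for a symmetric matrix $X$,
$$\frac2{N\eta}\det\big(M_j(\eta,\theta)+\eta X\big)=1+Xe_j\cdot e_j+\mathcal E_j(X),\tag{3.1}$$
where $\mathcal E_j$ is a quadratic polynomial with coefficients $O(\eta+|\theta-\theta^*|)$.

Set
$$I=[-1,1]\times\{0\},\qquad K=\{|s|+|z|\le4\}.$$
Fix an even function $b\in C_c^\infty((-3,3))$ with $|b|\le1$, $\int b=0$ and $\{b=1\}=[-1,1]$. We require that
$$W:=1-b$$
equal $e^{-1/(|s|-1)}$ when $|s|-1$ is small and positive. Then $b=B''$ for some $B\in C_c^\infty((-3,3))$, and
$$W+|W'|=o(\sqrt W)\quad\text{as }|s|\downarrow1.\tag{3.2}$$
Fix also a smooth function $\beta$, vanishing near $-\infty$, such that $\beta''$ is nonnegative, compactly supported, and equal to $5-s$ on $[-4,4]$.

**Lemma 3.1 (Linear model).** *There are $c_0,C_0>0$ such that, for every small $\delta>0$, there is a smooth, compactly supported variation $\omega$ on $\mathbb R^2$ with the following properties. Write $f_j=1+\partial_{e_j}^2\omega_j$.*

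1. *We have $f_j>0$ outside $I$, and $f_j\ge c_0$ outside $K$.*
2. *For $|s|\le4$, we have $f_j(s,0)=W$ and $|\partial_zf_j(s,0)|\le2|W'|$. On $I$, we have $\partial_z^2f_j>0$.*
3. *On $\{z=0\}$, we have $\omega_1=-B$ and $\partial_z\omega_1=0$. Moreover, the difference*
$$\partial_s\nabla\omega_j(s,0)-dG_j|_{(0,\theta^*)}\big(-b,\,(0,\tfrac{2\delta}N\beta',0)\big)$$
*vanishes for $|s|\le4$ and is bounded by $C_0\delta$ on $\mathbb R$.*

The proof is given in Appendix B.

**Lemma 3.2 (Nonlinear correction).** *Fix $\delta$ and $\omega$ as above. There are $\varepsilon_*>0$ and $\Lambda_*>1$, depending also on $\omega$, with the following property. Let $K'$ be $K$ or $K\cap\mathbb H$. Let $0<\eta\le\varepsilon_*$ and $|\theta^0-\theta^*|\le\varepsilon_*$. Suppose that smooth functions $\psi_j$ on $K'$ satisfy*
$$\|D^2\psi_j-M_j(\eta,\theta^0)-\eta D^2\omega_j\|_{C^5(K')}\le\varepsilon_*\eta,$$
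$$\partial_s\nabla\psi_1(s,0)=\eta W(s)\,(1,\gamma(s)),\qquad\|\gamma\|_{C^1}\le1.$$
*Then one can add a smooth variation, which is $O(z^2)$ and vanishes near $\partial K$, so that on $K'$*
$$\Lambda_*^{-1}(W+z^2)\le\eta^{-1}\det D^2\psi_j\le\Lambda_*(W+z^2),\qquad\Delta\psi_j>1,\qquad\partial_{ss}\psi_1<\tfrac N2.$$

*Proof.* Constants in this proof may depend on $\omega$, but not on $\varepsilon_*$ or $\eta$. Put $F_j=\frac2{N\eta}\det D^2\psi_j$. By (3.1), $F_j-f_j=O(\varepsilon_*)$ in $C^5$.

Let $j\in\{2,3\}$, so that $\partial_{ss}\psi_j$ is close to $N/2$. On $\{z=0\}$, adding $\frac12z^2\alpha(s)$ to $\psi_j$ changes $\det D^2\psi_j$ by $\alpha\,\partial_{ss}\psi_j$. Adding $\frac16z^3\tilde\alpha(s)$ leaves the determinant unchanged there and changes its $z$-derivative by $\tilde\alpha\,\partial_{ss}\psi_j$.

Choose first $\alpha$ and then $\tilde\alpha$ so that
$$F_j=f_j,\qquad\partial_zF_j=\partial_zf_j\qquad\text{on }\{z=0\}.$$
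Both functions are $O(\varepsilon_*\eta)$ in $C^4$. Multiply the corrections by a fixed cutoff, supported inside $K$ and equal to one near $I$, and subtract their sum from $\psi_1$. Afterwards $F_j-f_j=O(\varepsilon_*)$ in $C^2$ for all three indices.

For $j=1$, the boundary hypothesis gives
$$F_1(s,0)=\tfrac2NW\,(\partial_{zz}\psi_1-\eta W\gamma^2),$$
and $\partial_{zz}\psi_1$ is close to $N/2$. In the identity
$$\partial_z\det D^2\psi_1=\partial_{ssz}\psi_1\,\partial_{zz}\psi_1+\partial_{ss}\psi_1\,\partial_{zzz}\psi_1-2\,\partial_{sz}\psi_1\,\partial_{szz}\psi_1,$$
the first factors of the three terms equal $\eta(W\gamma)'$, $\eta W$ and $\eta W\gamma$ on $\{z=0\}$.

Thus, for all three indices and on a fixed neighborhood of $I$,
$$C^{-1}W\le F_j(s,0)\le CW,\qquad|\partial_zF_j(s,0)|\le C(W+|W'|),\qquad C^{-1}\le\partial_z^2F_j\le C.\tag{3.3}$$
Expand in $z$. By (3.2), the linear term is absorbed by the other two on a smaller fixed neighborhood $V$ of $I$. Hence $F_j$ is comparable to $W+z^2$ on $V\cap K'$.

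On $K'\setminus V$ the function $f_j$ has a positive lower bound, so the same conclusion holds for small $\varepsilon_*$. The last two assertions follow from $D^2\psi_j=M_j(0,\theta^0)+O(\eta)$. $\square$

### 3.3. Moving the Hessians

Let $\Lambda>8N^3$. Denote by $\mathcal O$ the set of $A=(A_1,A_2,A_3)$, with each $A_j$ positive definite, such that
$$\sum_jA_j=N\,\mathrm{Id},\qquad\operatorname{tr}A_j>1,\qquad(A_1)_{11}<\tfrac N2,\qquad\det A_j<\Lambda\det A_k\quad\text{for all }j,k.$$
It is open in the affine space defined by the first condition. By (2.1), it contains $M(t,\theta)$ whenever $0<t\le\frac12$ and $|\theta-\theta^*|\le\varepsilon_0$.

**Lemma 3.3.** *If $A\in\mathcal O$ and $|\theta-\theta^*|\le\varepsilon_0$, then the segment from $A$ to $M=M(\frac12,\theta)$ lies in $\mathcal O$.*

*Proof.* Only the determinant condition needs checking. We have
$$\det((1-t)A_j+tM_j)=(1-t)^2\det A_j+t(1-t)\operatorname{tr}(A_j\operatorname{cof}M_j)+t^2\det M_j.$$
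The eigenvalues of $M_j$ lie in $[\frac1{4N},N]$. So the middle trace lies in $[\frac1{4N},2N^2]$, while $\det M_j\in[\frac14,\frac N2]$. For each of the three coefficients, the ratio between two indices is therefore less than $\Lambda$. $\square$

Let $\varepsilon_1>0$. A *configuration* is a smooth triple on $\mathbb H$, with smooth $\theta$, such that:

- (B1)–(B3) hold, with both bounds by $\varepsilon_0$ strict;
- $\theta_2',\theta_3'>\varepsilon_1$ on $[-1,1]$;
- $h''=0$ on a finite union $Z\subset(-1,1)\times\{0\}$ of compact segments, the gaps;
- outside any neighborhood of $Z$, the Hessians $D^2\psi$ stay in a compact subset of $\mathcal O$.

We need a way to restore the boundary conditions after a modification. Let $R=(R^1,R^2)$ be smooth and compactly supported in an interval $J$. Let $u''=R^1$ and $v'=R^2$, with $u=v=0$ to the left of $J$. Fix a smooth, even probability density $\kappa$ supported in $(-1,1)$, and put
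$$ER(s,z)=\int\big[u(s+zt)+z\,v(s+zt)\big]\kappa(t)\,dt.$$
Then $\partial_s\nabla ER=R$ on $\{z=0\}$. After an integration by parts, each entry of $D^2ER$ has the form
$$\int R(s+zt)\cdot\tilde\kappa(t)\,dt\tag{3.4}$$
for a fixed smooth kernel $\tilde\kappa$ supported in $(-1,1)$. This has three consequences.

- $D^2ER$ vanishes outside the cone $\mathcal C_J=\{\operatorname{dist}(s,J)\le z\}$.
- $|D^2ER|\le C\min(\|R\|_\infty,\ \|R\|_{L^1}/z)$, and $\|D^2ER\|_{C^5(K\cap\mathbb H)}\le C\|R\|_{C^5([-4,4])}$.
- For fixed $J$, $ER\to0$ in $C^1_{\rm loc}(\mathbb H)$ and in $C^\infty_{\rm loc}(\{z>0\})$ as $\|R\|_{L^1}\to0$.

Now take a configuration and an open interval $J\Subset(-1,1)$ whose closure misses the gaps. Let $\chi$ be a smooth variation with compact support in $J\times[0,\infty)$, small in $C^1$. Put $\tilde h=h+\chi_1(\cdot,0)$.

Define $\tilde\theta_1$ on $J$ from $\tilde h$ by the formula in (B2), and leave it equal to $\theta_1$ elsewhere. Let $\tilde\theta_2-\theta_2\in C_c^\infty(J)$ be small, and let $\tilde\theta_3=\theta_3$. Set
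$$R_j=G_j(\tilde h'',\tilde\theta)-G_j(h'',\theta)-\partial_s\nabla\chi_j(\cdot,0),\qquad\tilde\psi_j=\psi_j+\chi_j+ER_j.\tag{3.5}$$
Since $\sum_jR_j=0$, this is a triple, and it satisfies the identity in (B1). Integrating from the left of $J$ shows that $\tilde\psi_1(\cdot,0)=\tilde h$ and that the identities in (B2) hold.

We say that a modification *over $J$* can be made *arbitrarily small* if:

- it does not change the Hessians outside $\mathcal C_J$;
- it can be made as small as we wish in $C^1_{\rm loc}(\mathbb H)$ and in $C^\infty_{\rm loc}(\{z>0\})$, with $\tilde\theta-\theta$ uniformly small.

Such modifications preserve the strict bounds by $\varepsilon_0$. For (B3), this is because $\mathcal C_J$ meets the upper boundary of $Y$ in a compact subset of $\{z>0\}$.

**Lemma 3.4.** *Let $y_0=(s_0,0)$ with $s_0\in J$. Let $\mathcal P$ be a path in $\mathcal O$ from $D^2\psi(y_0)$ to $A'$, along which*
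$$(A_j)_{12}=\theta_j(s_0)(A_j)_{11}.$$
*Given $\varepsilon>0$, an arbitrarily small modification over $J$ produces a configuration $\tilde\psi$ such that:*

1. *the gaps, the function $\theta_2$ and the vector $\theta(s_0)$ are unchanged;*
2. *$D^2\tilde\psi(y_0)=A'$, and $\tilde h$ is quadratic near $s_0$;*
3. *at every $y$, $D^2\tilde\psi(y)$ is within $\varepsilon$ of $\mathcal P$ or of $D^2\psi(y)$.*

*Proof.* First consider a single step, to a point $A$ of the path with $d=|A-D^2\psi(y_0)|$ small. Let $q_j$ be the quadratic polynomial with Hessian $A_j$ and with the same value and gradient as $\psi_j$ at $y_0$. Use (3.5) with $\tilde\theta_2=\theta_2$ and
$$\chi_j=\zeta\big((y-y_0)/r\big)(q_j-\psi_j),$$
where $\zeta$ is a fixed cutoff equal to one near the origin.

As $r\to0$, we have
$$\tilde\theta-\theta=O(r),\qquad\|D^2\chi\|_\infty+\|R\|_\infty\le Cd+o(1).$$
Both $\chi$ and $R$ are supported within $O(r)$ of $y_0$. Hence the change in the Hessians is at most $Cd+o(1)$ everywhere. It tends to zero uniformly outside any fixed neighborhood of $y_0$, and the modification is arbitrarily small.

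Since $\tilde h$ and $h$ agree to first order at $s_0$, we have $\tilde\theta(s_0)=\theta(s_0)$. The condition on the path then gives $R(s_0)=0$. By (3.4), $D^2\tilde\psi(y_0)=A$. Also $\tilde h=q_1(\cdot,0)$ near $s_0$.

Now divide $\mathcal P$ into finitely many steps. Make them so short that $(C+1)d$ is much smaller than both $\varepsilon$ and the distance from $\mathcal P$ to $\partial\mathcal O$. Perform them in turn, with successively smaller radii $r$. $\square$

### 3.4. Proof of the main theorem

**Proposition 3.5 (Insertion of a gap).** *One can choose $\varepsilon_0$ and $\Lambda$, depending only on $N$, so that the following holds. Let $\psi$ be a configuration, and let $J\Subset(-1,1)$ be an open interval whose closure misses its gaps. Then an arbitrarily small modification over $J$ gives a configuration with the same gaps and one additional gap in $J$.*

*Proof.* The constants are chosen in the following order:

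1. $\delta$, and with it $\omega$, $\varepsilon_*$ and $\Lambda_*$;
2. $\varepsilon_0\le\varepsilon_*$ and $\Lambda$;
3. $\eta$, which may depend on $\psi$ and $J$;
4. $r$.

Below, $C$ is independent of $\delta$, while $C_\delta$ may depend on $\delta$ and $\omega$. Neither depends on $\psi$, $J$ or $\Lambda$.

**Step 1: approaching the rank-one state.** Fix $y_0=(s_0,0)$ with $s_0\in J$, and put $\theta^0=\theta(s_0)$. Join $D^2\psi(y_0)$ to $M(\frac12,\theta^0)$ by a segment. Then follow $M(t,\theta^0)$ down to $t=\eta$.

By Lemmas 3.3 and 3.4, we may assume that
$$D^2\psi(y_0)=M(\eta,\theta^0),\qquad h''=\eta\ \text{ near }s_0.$$
We may also assume that, at each point of $\mathcal C_J$, one of the following holds:

- (a) $D^2\psi$ lies in a compact subset of $\mathcal O$ which is independent of $\eta$;
- (b) $D^2\psi$ is within $\delta\eta$ of $M(t,\theta^0)$ for some $t\in[\eta,\frac12]$.

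**Step 2: inserting the model.** Fix $\zeta_J\in C_c^\infty(J)$, with $0\le\zeta_J\le1$ and $\zeta_J=1$ near $s_0$, independently of $\eta$. Apply (3.5) with
$$\chi_j=\eta r^2\omega_j\Big(\frac{y-y_0}r\Big),\qquad\tilde\theta_2=\theta_2+\frac{2\delta\eta}N\,\beta'\Big(\frac{s-s_0}r\Big)\zeta_J(s).$$
Since $\beta''\ge0$ and $\beta'$ is bounded,
$$\tilde\theta_2'\ge\theta_2'-C\eta\|\zeta_J'\|_\infty.$$
Step 1 did not change $\theta_2$. So $\tilde\theta_2'>\varepsilon_1$ on $[-1,1]$ if $\eta$ is small.

We next estimate $R$. Outside the support of $\chi$ we have $|R|\le C\delta\eta$. Near $s_0$, use the rescaled variable $(s-s_0)/r$. In this variable $\tilde h''=\eta W$ and $\tilde\theta_1\to\theta_1^0$ smoothly on compact sets as $r\to0$. Hence $R_j/\eta$ converges, smoothly on compact sets, to
$$\frac{G_j\big(\eta W,\ \theta^0+(0,\frac{2\delta\eta}N\beta',0)\big)-G_j(\eta,\theta^0)}\eta-\partial_s\nabla\omega_j(\cdot,0).$$
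This differs from the expression in Lemma 3.1(3) by at most $C_\delta(\eta+\varepsilon_0)$ in $C^5$. For small $\varepsilon_0$, $\eta$ and $r$, it follows that
$$\|R\|_\infty\le C\delta\eta,\qquad\|R(s_0+r\,\cdot)\|_{C^5([-4,4])}\le C_\delta(\eta+\varepsilon_0)\eta.\tag{3.6}$$

**Step 3: checking the Hessians.** There are three regions.

*On $y_0+r(K\cap\mathbb H)$.* Rescale by $\tilde\psi\mapsto r^{-2}\tilde\psi(y_0+r\,\cdot)$. Formula (3.4) is invariant under this rescaling. By (3.6), the hypotheses of Lemma 3.2 hold, with $\gamma=\tilde\theta_1(s_0+r\,\cdot)$.

Add the correction given by that lemma. It is $O(z^2)$, so it does not affect (B1) or (B2). We obtain the new gap $y_0+rI$. At the other points of this region the Hessians belong to $\mathcal O$, provided $\Lambda>\Lambda_*^2$.

*On the rest of the support of $\chi$.* By (3.1) and (3.6), in rescaled coordinates,
$$\Big|\tfrac2{N\eta}\det D^2\tilde\psi_j-f_j\Big|\le C\delta+C_\delta(\eta+\varepsilon_0)\le\tfrac12c_0.$$
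Here $c_0\le f_j\le C_\delta$, and $D^2\tilde\psi$ is within $C_\delta\eta$ of $M(0,\theta^0)$. So the Hessians belong to $\mathcal O$ if $\Lambda$ is large in terms of $\omega$.

*On the rest of $\mathcal C_J$.* The Hessians change by at most $C\delta\eta$. In case (a), they remain in a compact subset of $\mathcal O$ when $\eta$ is small. In case (b), they are within $C\delta t$ of $M(t,\theta^0)$. For small $\delta$, (2.1) puts their determinants in $[t/4,2Nt]$, so again they remain in a compact subset of $\mathcal O$.

Thus we have a configuration. Finally, $\|R\|_{L^1}\le C\eta$. The other terms have bounded Hessians and are supported within $O(r)$ of $y_0$. The modification is therefore arbitrarily small. $\square$

*Proof of Theorem 1.1.* We first construct a configuration without gaps. Take $h=s^2/4$. Let $\zeta_0\in C_c^\infty(\mathbb R)$ equal one near $[-1,1]$, and set
$$\theta=\theta^*+\zeta_0(s)\Big(\frac{h'-s}{L-k},\ 2\varepsilon_1s,\ 2\varepsilon_1s\Big),$$
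$$\psi_j=\tfrac12M_j(\tfrac12,\theta^*)y\cdot y+E\big[G_j(\tfrac12,\theta)-G_j(\tfrac12,\theta^*)\big].$$
On $[-1,1]$, the difference $\partial_z\psi_1-k$ is a constant of size $O(1/L)$. Remove it by adding a multiple of $z$ to $\psi_1$ and subtracting the same function from $\psi_2$. For small $\varepsilon_1$ and large $L$, the result is a configuration.

Enumerate the open subintervals of $(-1,1)$ with rational endpoints. At stage $i$, if the $i$th interval is not covered by the existing gaps, insert a gap in it using Proposition 3.5.

Choose the modifications so small that the triples converge in $C^1_{\rm loc}(\mathbb H)$ and in $C^\infty_{\rm loc}(\{z>0\})$, and the functions $\theta$ converge uniformly. We also arrange that the curves in (B3) converge in $C^2$, and that the limiting Hessians are positive definite in $\{z>0\}$.

The limit $\psi$ is a triple of convex functions with $0\le D^2\psi_j\le N\,\mathrm{Id}$. The identity in (B1) passes to the limit, because $G_j$ is affine in $w$ and the functions $h''$ converge weakly-$*$. The functions $\theta_j(s)-\varepsilon_1s$, $j=2,3$, remain nondecreasing on $[-1,1]$. So (B1)–(B3) hold.

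Moreover, $\det D^2\psi_j\le\Lambda\det D^2\psi_k$ in $\{z>0\}$, and $h'$ is constant on each member of a dense family of intervals. Proposition 2.1 and (2.4) now give assertions (1)–(3).

The preimage of any open subarc of the free boundary is a nonempty open subset of $(-1,1)$, and so it meets a gap. By Proposition 2.1(3), the subarc contains a corner. $\square$

## 4. Other failures of regularity

We first show that the densities can be made smooth when there is only one gap.

*Proof of Theorem 1.2.* Take the configuration obtained after one application of Proposition 3.5, and rescale so that its gap is $I$. Constants in this proof may depend on this configuration. Write $\Theta=W+z^2$.

By Lemma 3.2 and its proof, near $I$ we have $D^2\psi_j\ge C^{-1}\Theta\,\mathrm{Id}$. On $\{z=0\}$, each determinant is $W$ times a smooth function, and its $z$-derivative is $O(W+|W'|)$.

We seek a variation $v=O(z^2)$ near $I$ for which the three functions $\det D^2(\psi_j+v_j)$ agree to infinite order on $\{z=0\}$. At order $z^i$, this is a linear system for the three unknowns $\partial_z^{i+2}v_j(s,0)$. Their sum must vanish, and the differences of the products $a_j\partial_z^{i+2}v_j$ are prescribed by lower-order terms.

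Up to sign, the determinant of this system is $a_1a_2+a_2a_3+a_3a_1>0$. We can therefore solve it successively for all $i$. Borel's lemma then provides a smooth $v$.

The system at order zero shows that $\partial_z^2v(s,0)$ is $W$ times a smooth function. The system at order one shows that $\partial_z^3v(s,0)=O(W+|W'|)$. Consequently,
$$|v|\le Cz^2\Theta,\qquad|\nabla v|\le Cz\Theta.\tag{4.1}$$

On $I$, the second $z$-derivative of $\det D^2\psi_1$ is $qq''-2(q')^2$, where $q=\partial_{zz}\psi_1(\cdot,0)$. Adding $v_1$ does not change $q$ on $I$. So bounds of the form (3.3) hold for $\det D^2(\psi_1+v_1)$, and hence for the other two determinants. It follows that $D^2(\psi_j+v_j)\ge C^{-1}\Theta\,\mathrm{Id}$ in a neighborhood of $I$.

Let $\zeta_1(s)$ be a cutoff, equal to one near $[-1,1]$ and supported sufficiently close to that interval. For small $\varepsilon>0$, choose a logarithmic cutoff $\zeta_2(z)$ which equals one near zero, vanishes for $z\ge\varepsilon$, and satisfies
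$$|z\zeta_2'|+|z^2\zeta_2''|\le\varepsilon.$$
Both cutoffs take values in $[0,1]$. Put $\hat\psi=\psi+\zeta_1\zeta_2v$. By (4.1),
$$D^2\hat\psi_j=(1-\zeta_1\zeta_2)D^2\psi_j+\zeta_1\zeta_2D^2(\psi_j+v_j)+O(\varepsilon\Theta).$$
For small $\varepsilon$, these Hessians are positive definite away from $I$. Conditions (B1)–(B3) are unchanged. Proposition 2.1 therefore gives domains of the required kind and a free boundary with a corner.

It remains to examine (2.4) for $j\ge2$. Away from the gap, $\nabla\Psi_j$ is a diffeomorphism up to the boundary, so $g_j$ is smooth and positive there.

Near the gap, the right side of (2.4) differs from a positive constant by a function vanishing to infinite order at $z=0$. Since $\det D^2\Psi_j\ge C^{-1}z^2$, each derivative of $(\nabla\Psi_j)^{-1}$ grows at most like a power of $1/z$. So $g_j$ tends to that constant, and all its derivatives tend to zero, at this part of $\partial\Omega_j$. Hence $g_j$ is positive and belongs to $C^\infty(\overline\Omega_j)$. $\square$

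At interior points there are no boundary conditions to restore, and one fixed model suffices.

*Proof of Theorem 1.3.* Fix a small $\eta>0$. Apply Lemma 3.2, with $K'=K$ and $\gamma=0$, to the triple
$$\tfrac12M_j(\eta,\theta^*)y\cdot y+\eta\omega_j.$$
Outside $K$, use (3.1) and Lemma 3.1(1). For large $\Lambda$, we obtain a compactly supported modification of the quadratic triple whose Hessians lie in $\mathcal O$ away from $I$. On $I$, the gradient $\nabla\psi_1$ is constant, while $\partial_{ss}\psi_2$ and $\partial_{ss}\psi_3$ are positive. In this proof, a gap is a horizontal segment with these last properties.

Start with the triple $(1,1,N-2)\,|y|^2/2$ on $\mathbb R^2$, whose Hessians lie in $\mathcal O$. Suppose that finitely many gaps have been inserted, and let $y_0\in\Omega$ lie outside them.

By Lemma 3.3, $D^2\psi(y_0)$ can be joined to $M(\eta,\theta^*)$ within $\mathcal O$. Follow the proof of Lemma 3.4, omitting the terms $ER_j$. This makes the triple exactly quadratic near $y_0$, with Hessians $M(\eta,\theta^*)$. Now insert a rescaled copy of the model.

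All these changes take place in an arbitrarily small ball, and they are arbitrarily small in $C^1$. We repeat the procedure so that the gaps meet every ball in $\Omega$ and the triples converge in $C^1$.

At each stage put
$$\Psi_1=\psi_1,\qquad\Psi_2=\psi_2,\qquad\Psi_j=\frac{\psi_3}{N-2}\quad(j\ge3),\qquad\nu=\mathbf 1_\Omega\det D^2\psi_1\,dy.$$
The map $\nabla\Psi_j$ is onto $\mathbb R^2$, has convex fibers, and is the identity outside a compact subset of $\Omega$. It therefore maps $\Omega$ onto itself. It is injective and nonsingular away from the gaps.

By a change of variables, $\mu_j=(\nabla\Psi_j)_\#\nu$ has density between $\Lambda^{-1}$ and $N^2\Lambda$ on $\Omega$, and $\mu_1$ is Lebesgue measure there. These properties pass to the limit along a subsequence on which $\nu$ converges weakly. From now on our notation refers to this limit.

The $\Psi_j$ are convex and sum to $\frac N2|y|^2$ on $\mathbb R^2$. Their Legendre transforms therefore satisfy
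$$\sum_j\Psi_j^*(x_j)\ge\sum_j\big(x_j\cdot\bar x-\Psi_j(\bar x)\big)=\tfrac N2|\bar x|^2.$$
Equality holds on the support of $(\nabla\Psi_1,\dots,\nabla\Psi_N)_\#\nu$, so this plan is optimal. This is the criterion of [AC]. By uniqueness,
$$T_j=\nabla\Psi_j\circ\nabla\Psi_1^*\quad\text{a.e. in }\Omega.$$

Let $S$ be a gap and let $x=\nabla\Psi_1(S)\in\Omega$. Then $S\subset\partial\Psi_1^*(x)$. Suppose that a representative of $T_j$, $j\ge2$, is continuous at $x$, with value $p$.

The subdifferential $\partial\Psi_1^*(x)$ is the convex hull of the limits of $\nabla\Psi_1^*(x_i)$ as $x_i\to x$. This remains true when the $x_i$ are required to avoid a given null set [Cl, Theorem 2.5.1]. All such limits lie in the convex set $\{\nabla\Psi_j=p\}$, so $S$ lies there too. This contradicts the fact that $\partial_s\Psi_j$ is strictly increasing along $S$.

Finally, the gaps are dense in $\Omega$, the map $\nabla\Psi_1$ is continuous, and $\nabla\Psi_1(\overline\Omega)\supset\operatorname{spt}\mu_1=\overline\Omega$. Hence the points $\nabla\Psi_1(S)$ are dense in $\Omega$. $\square$

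## 5. Extension to higher dimensions

**Corollary 5.1.** *Let $n\ge3$ and $N\ge3$.*

1. *There are bounded convex domains in $\mathbb R^n$, and data satisfying Theorem 1.1(1)–(3), whose free boundary is not $C^1$ near any of its points.*
2. *The conclusion of Theorem 1.3 holds on the cube $(0,1)^n$.*

*Proof.* Multiply each planar measure by Lebesgue measure on $(0,1)^{n-2}$. The cost is the sum of the planar cost and a nonnegative term in the new coordinates.

Every competitor projects to a planar competitor. The product of the planar solution with the diagonal coupling makes the additional term vanish. It is therefore optimal, and it is the only solution by [KP] or [GS].

In the first case the free boundary is the product of the planar one with $(0,1)^{n-2}$. In the second case the optimal maps are $T_j\times\mathrm{Id}$. $\square$

These product domains are convex but not strictly convex.

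## Appendix A. Summary of notation

- $\psi_1,\psi_2,\psi_3$ have sum $\frac N2|y|^2$. The $N$ potentials $\Psi_j$ are built from them, and $\nabla\Psi_j$ maps the barycenter to the $j$th active measure.
- $h$ is the restriction of $\psi_1$ to $\{z=0\}$. A gap is a segment on which $\nabla\psi_1$ is constant.
- $\theta_j$ is the slope of the curve $\nabla\psi_j(\cdot,0)$, and $G_j=a_j(1,\theta_j)$ is its velocity.
- $M_j(t,\theta)$ are the reference Hessians. Their determinants are comparable to $t$, and $e_j$ spans the kernel of $M_j(0,\theta^*)$.
- $\mathcal O$ is the set of admissible Hessians, whose determinant ratios are less than $\Lambda$.
- $\omega$ is the linear model, $I$ is its gap, and $f_j$ are its linearized determinants. Near $I$ these are comparable to $W+z^2$.
- $E$ is the extension operator which restores the boundary conditions.

## Appendix B. Proof of Lemma 3.1

We take $\omega=\omega^{\rm a}+\omega^{\rm b}+\omega^{\rm c}$. For each term we specify the second and third components, and the first is minus their sum. Fix an even cutoff $\zeta$ with values in $[0,1]$, equal to one on $[-1,1]$ and supported in $[-2,2]$. Let $\lambda\ge10$ be large.

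**Step 1: making $f_1$ vanish.** Put
$$\omega^{\rm a}_2=\tfrac12B(s+\tau z)\zeta(z/\lambda),\qquad\omega^{\rm a}_3=\tfrac12B(s-\tau z)\zeta(z/\lambda),$$
and write $f_j^{\rm a}=1+\partial_{e_j}^2\omega_j^{\rm a}$. The function $s+\tau z$ is constant along $e_2$, and $s-\tau z$ is constant along $e_3$. So $f_2^{\rm a}$ and $f_3^{\rm a}$ equal one on $K$, and are at least $\frac12$ everywhere if $\lambda$ is large. Also
$$f_1^{\rm a}=1-\tfrac12\zeta(z/\lambda)\big[b(s+\tau z)+b(s-\tau z)\big]\ge0.$$
This function vanishes exactly on $\{|s|+\tau|z|\le1\}$, a compact subset of the interior of $K$. Hence there is $c_0>0$ such that $f_j^{\rm a}\ge2c_0$ outside $K$ for all $j$.

**Step 2: making $f_1$ positive off the gap.** Let $Q'=-\beta/(2\tau)$, and define
$$P_2=Q(s+\tau z)+z\beta(s+\tau z),\qquad P_3=-Q(s-\tau z),\qquad P_1=-P_2-P_3.$$
Then
$$\partial_{e_2}P_2=\beta(s+\tau z),\qquad\partial_{e_2}^2P_2=0,\qquad\partial_{e_3}P_3=0.$$
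On $\{z=0\}$ we have $P_1=\partial_zP_1=0$. On $K$, since $\beta''=5-s$ on $[-4,4]$,
$$\partial_s^2P_1=\frac{\beta'(s+\tau z)-\beta'(s-\tau z)}{2\tau}-z\beta''(s+\tau z)=\tau z^2.$$

Let $\omega^{\rm b}$ be $\delta P$ multiplied by a fixed cutoff equal to one near $K$. For small $\delta$, the linearized determinants of $\omega^{\rm a}+\omega^{\rm b}$ are at least $c_0$ outside $K$. On $K$ they are $f_1^{\rm a}+\delta\tau z^2$, $1$ and $1$.

**Step 3: making $f_2$ and $f_3$ vanish on the gap.** Let
$$\Phi(z)=(1-e^{-z^2/2})\zeta(z/\lambda).$$
This function is even, with $\Phi(0)=0$, $\Phi''(0)=1$ and $\Phi''''(0)=-3$. For large $\lambda$,
$$\Phi''\ge-\tfrac12,\qquad1-\Phi''(z)\ge C^{-1}\min(1,z^2).$$
For a small $\rho>0$, depending on $\delta$, put
$$\omega_2^{\rm c}=\omega_3^{\rm c}=-\rho^2\Phi(z/\rho)\,b(s).$$
This term is supported inside $K$.

On $K$, with $\Phi$ and its derivatives evaluated at $z/\rho$, we now have
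$$f_{2,3}=1-\Phi''b\pm2\tau\rho\,\Phi'b'-\tau^2\rho^2\Phi b'',\qquad f_1=f_1^{\rm a}+\delta\tau z^2+2\rho^2\Phi b''.\tag{B.1}$$

Write $V=W+\min(1,z^2/\rho^2)$. The bounds on $b$ and $\Phi''$ give $1-\Phi''b\ge C^{-1}V$. Since $|b'|\le C\sqrt W$, the remaining terms in $f_{2,3}$ are $O(\rho V)$. Thus $f_2$ and $f_3$ are positive outside $I$ when $\rho$ is small.

The last term in $f_1$ is bounded by $C\min(\rho^2,z^2)|b''(s)|$. For $s$ in a small neighborhood of $[-1,1]$, this is at most $\frac12\delta\tau z^2$. For the remaining $s$, the function $f_1^{\rm a}$ has a positive lower bound, which dominates that term when $\rho$ is small. This proves (1).

Assertion (2) follows by differentiating (B.1). In particular, on $I$ we have $\partial_z^2f_1=2\delta\tau$ and $\partial_z^2f_2=\partial_z^2f_3=3/\rho^2$.

**Step 4: the boundary conditions.** The term $\omega^{\rm c}$ and its gradient vanish on $\{z=0\}$. So $\omega_1=-B$ and $\partial_z\omega_1=0$ there.

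The vectors $(\dot a_j,\dot b_j)=dG_j|_{(0,\theta^*)}(\dot w,\dot\theta)$ are characterized by having sum zero and satisfying
$$\dot a_1=\dot w,\qquad\dot b_1=0,\qquad\dot b_j-\theta_j^*\dot a_j=\tfrac N2\dot\theta_j\quad(j=2,3).$$
For $z=0$ and $|s|\le4$, we have
$$\partial_s\nabla\omega_1=(-b,0),\qquad\partial_s\partial_{e_2}\omega_2=\delta\beta',\qquad\partial_s\partial_{e_3}\omega_3=0.$$
These are exactly the relations above, with $\dot w=-b$ and $\dot\theta=(0,\frac{2\delta}N\beta',0)$.

For $|s|>4$, only $\omega^{\rm b}$ and the bounded function $\delta\beta'$ contribute to the difference in (3). Both contributions are $O(\delta)$, with a constant independent of $\rho$. This proves (3). $\square$
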